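# Glass Transition in Lattices of Rotating Rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotator model consists of infinitely thin rods of length $L$ that turn around the sites of a lattice and cannot cross one another. Its equilibrium measure does not depend on $L$, yet simulations from the 1990s indicate that it freezes at a finite length. We prove that on every three-dimensional lattice the model has an ergodicity breaking transition at a finite critical length. For large $L$, the long-time mean square displacement of the direction of a rod is of order $L^{-6}$. For rods grafted to a plane we prove that there is no transition, and that the relaxation time lies between $\exp(cL^2)$ and $\exp(L^{6+o(1)})$.

## 1. Introduction

Needle models were proposed by physicists as systems that become glassy for purely topological reasons, see [RS, Section 3.7.6]. This paper deals with the rotator model. Every site of a lattice carries an infinitely thin rigid rod of length $L$, which turns around that site and is not allowed to cross the other rods. Two thin rods almost never intersect, so at equilibrium the directions are independent and uniform for every $L$. The length only enters the dynamics, as a kinetic constraint.

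When $L$ is large, a rod in a three-dimensional lattice can touch about $L^3$ others, and it meets one of them after turning by an angle of order $L^{-3}$. This is the tube of Doi [D]. The rods forming the tube also move, and whether the tube lasts depends on lever arms. A rod may be held, far from its own pivot, by rods that it meets close to theirs. When these turn by an angle $\alpha$, they release an angle much smaller than $\alpha$, so a family of rods holding one another in this way is locked. If all pivots lie in a plane there is no such gain. In that case one can stretch space perpendicularly to the plane and cut the rods back to length $L$, which makes them nearly parallel without any crossing.

The model was simulated by Renner, Löwen and Barrat [RLB] with rods pivoted at their centers, and by Obukhov, Kobzev, Perchak and Rubinstein [OKPR] with rods pivoted at one end. It has also been compared with experiments on the orientational glass of ethanol [J]. Both simulations point to a glass transition at a finite length in three dimensions, while for planar arrays [OKPR] report only a sharp crossover to very long relaxation times. Schilling and Szamel [SS1, SS2] predicted the transition from an approximate closure of the kinetic equations. Such evidence can mislead: the apparent transition of the Kob-Andersen model is destroyed by rare cooperative moves [TBF]. To our knowledge, the existence of the transition has not been proved on any lattice. We prove it for all three-dimensional lattices and find the order of magnitude of the cages. We also prove that the infinite planar array is ergodic for every $L$, with a relaxation time that grows faster than exponentially in $L$.

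After stating the results, we construct locked families in three dimensions, and then bound the planar relaxation time from above and from below. The upper bound localizes the stretching described above, an idea that as far as we know goes back to [OKPR]. We combine it with a path argument on a percolation event of high probability, of the kind used for kinetically constrained lattice gases in [BT, MST, ES]. The lower bound shows that the rods along a line keep their order for a long time.

## 2. Model and main results

Fix $L>0$ and $b\in[0,1]$. The rod with pivot $x\in\mathbb R^3$ and unit direction $u$ is
$$R_x(u)=\{x+su:\ -bL\le s\le L\}.$$
The case $b=0$ is the model of [OKPR], and $b=1$ is that of [RLB, SS1], with total length $2L$. We consider two settings for the set $\Lambda$ of pivots and the set $S$ of directions.

- In the *crystal*, $\Lambda$ is a lattice of rank three whose shortest nonzero vectors have length $1$, and $S$ is the unit sphere.
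- In the *brush*, $\Lambda=\mathbb Z^2\times\{0\}$, $b=0$, and $S$ is the open upper hemisphere.

Let $\nu$ be the uniform probability on $S$, and let $\mu=\nu^{\otimes\Lambda}$. Configurations are written $\omega=(u_x)_{x\in\Lambda}$, and $\omega^{x,w}$ is obtained by replacing $u_x$ with $w$. Two rods can meet only if $\det(y-x,u_x,u_y)=0$, so $\mu$-almost surely all rods are disjoint.

Set $c_x(\omega,w)=1$ if the rod at $x$ can follow the shortest arc from $u_x$ to $w$ without touching another rod, and $c_x(\omega,w)=0$ otherwise. The Monte Carlo dynamics has generator
$$\mathcal Lf(\omega)=\sum_{x\in\Lambda}\int c_x(\omega,w)\,[f(\omega^{x,w})-f(\omega)]\,\nu(dw).$$
In words, each rod has a rate one clock. When it rings, the rod draws a new direction and turns to it if nothing is in the way. The rates are bounded and of finite range, so the usual graphical construction defines the process. It is reversible for $\mu$. We always start it from $\mu$, and denote its semigroup by $P_t$.

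The Dirichlet form is
$$\mathcal D(f)=\frac12\sum_{x}\iint c_x(\omega,w)\,[f(\omega^{x,w})-f(\omega)]^2\,\nu(dw)\,\mu(d\omega),$$
with domain all $f\in L^2(\mu)$ for which it is finite. Indeed, the dynamics in which only finitely many rods move have bounded forms increasing to $\mathcal D$, and their semigroups converge strongly to $P_t$. The monotone convergence theorem for closed forms [S] then identifies the form of $P_t$. Hence $P_tf\to\Pi f$ in $L^2(\mu)$, where $\Pi$ is the orthogonal projection on $\{f:\mathcal D(f)=0\}$. The model is *ergodic* if this space contains only constants.

**Observation 2.1.**

1. If the model is ergodic for some $L$, it is ergodic for all smaller $L$.
2. If $\mathcal D(f)=0$ implies $f(\omega^{0,w})=f(\omega)$ for $\mu\otimes\nu$-almost every $(\omega,w)$, the model is ergodic.

*Proof.* The measure $\mu$ does not depend on $L$, and $c_x$ is non-increasing in $L$. This gives (1). In (2), translation invariance shows that $f$ depends on no single coordinate, so it is constant by Kolmogorov's zero-one law. ∎

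For the crystal, let $L_c$ be the supremum of the lengths at which the model is ergodic, and define
$$\Delta(L)=\lim_{t\to\infty}\mathbb E\,|u_0(t)-u_0(0)|^2=2\,\mu\big(|u_0-\Pi u_0|^2\big).$$
The non-ergodicity parameter is $1-\Delta/2$, and it vanishes when the model is ergodic. The rods do not interact when $L<1/2$. Our first result is the following.

**Theorem 2.2.** *For every crystal and every $b\in[0,1]$,*
$$\tfrac12<L_c<\infty .$$
*For $L$ large enough and all $p\ge1$,*
$$cL^{-6}\le\Delta(L)\le CL^{-6},\qquad \mathbb E\Big[\sup_{t\ge0}|u_0(t)-u_0(0)|^p\Big]\le C_pL^{-3p},$$
*where $c,C>0$ depend only on $\Lambda$, and $C_p$ only on $\Lambda$ and $p$.*

For the brush, let $\varphi(\omega)=u_0\cdot e_1$, which has mean $0$ and variance $1/3$. The correlation function $\Phi(t)=3\mu(\varphi P_t\varphi)$ is non-increasing, and we define the relaxation time by $\tau(L)=\inf\{t:\Phi(t)\le1/2\}$.

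**Theorem 2.3.** *The brush is ergodic for every $L$. There are constants $c,C>0$ such that, for $L$ large enough,*
$$\exp(cL^2)\le\tau(L)\le\exp\big(CL^6(\log L)^5\big).$$

The following notion is used throughout.

**Definition 2.4.** A *motion* of a finite family of rods is a continuous path of their directions along which they remain pairwise disjoint. The *displacement* of a rod is the Euclidean distance between its current and initial directions.

A trajectory of the process, restricted to finitely many rods and a bounded time interval, becomes a motion when each jump is replaced by its arc.

## 3. Proof of the glass transition

In this section $c$ and $C$ are positive constants depending only on $\Lambda$. Until the end of Proposition 3.6 we measure lengths in units of $L$ and write $N=L^3$. For large $L$, a ball of fixed radius then contains between $cN$ and $CN$ pivots. We only use the part $\{x+su:0\le s\le1\}$ of each rod, so the value of $b$ plays no role.

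Let $\rho$ be a sufficiently small absolute constant, and set
$$\delta=\rho^2,\qquad h_0=\delta/32 .$$
The constants in $O(\cdot)$ are absolute and do not depend on $\rho$. Choose, as a measurable function of $u_0$, a regular tetrahedron with vertices $a_1=0$, $a_2=u_0/2$, $a_3$, $a_4$. Let $e_{ij}$ be the unit vector pointing from $a_i$ to $a_j$. Our family consists of rods that lie roughly along the edges of this tetrahedron.

**Definition 3.1.** For $i\ne j$, the rod $(x,u)$ has *type $ij$* if $|x-a_i|\le3\rho$ and $|x+su-a_j|\le\rho$ for some $s>0$. We denote by $F$ the set of pivots whose rod has a type.

For such a rod, $s=\frac12+O(\rho)$ and $u=e_{ij}+O(\rho)$. The rod at the origin has type $12$. All pivots of $F$ lie in the unit ball.

**Definition 3.2.** Let $(x,u)$ have type $ij$, and let $k\notin\{i,j\}$ and $\sigma\in\{-1,1\}$. A rod $(y,w)$ is a *guard* of $(x,u)$, of *class* $(k,\sigma)$ and with *gap* $h$, if it has type $jk$ and
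$$y-x=su-rw+\sigma hn,\qquad n=\frac{u\times w}{|u\times w|},\tag{3.1}$$
with $s\in[\frac14,\frac34]$, $r\in[\frac\rho2,2\rho]$ and $0<h\le h_0$.

There are four classes. Note that $|u\times w|=\frac{\sqrt3}2+O(\rho)$. The two rods pass at distance $h$ from each other, far from $x$ and close to $y$.

**Lemma 3.3.** *Suppose that a rod has four guards, one of each class, with gaps at most $h$. Consider a motion of these five rods in which no displacement exceeds $\delta$. Then at every time*
$$\text{displacement of the rod}\ \le\ 8h+\tfrac12\,(\text{largest displacement of the four guards}).$$

*Proof.* Let the rod be $(x,u)$, of type $ij$, and let $(y,w)$ be one of the guards, with gap $h_y\le h$. Denote their current directions by $u'=u+\alpha$ and $w'=w+\beta$. Then $|u'\times w'|\ge\frac12$, and we set $n'=u'\times w'/|u'\times w'|$. Equation (3.1) becomes
$$y-x=su'-rw'+z,\qquad z=\sigma h_yn-s\alpha+r\beta,\qquad |z|\le3\delta .$$

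Suppose that $z\cdot n'=0$ at some time. Then $z$ is a combination of $u'$ and $w'$ with coefficients at most $6\delta<\rho/2$ in absolute value. Hence $x+s'u'=y+r'w'$ for some $s',r'\in(0,1)$, and the rods intersect, which is excluded. Since $\sigma z\cdot n'=h_y>0$ initially, this quantity remains positive. Therefore
$$s\,\sigma\,\alpha\cdot n'\le h+2\rho|\beta|.\tag{3.2}$$

We now choose the guard. We may assume $\alpha\neq0$, and we write $\hat\alpha=\alpha/|\alpha|$. Since $\alpha\cdot u=-|\alpha|^2/2$, we have $\hat\alpha\cdot e_{ij}=O(\rho)$. For a guard of class $(k,\sigma)$ we have $n'=n_k+O(\rho)$, where $n_k$ is the unit vector along $e_{ij}\times e_{jk}$. If $k,l$ are the two indices other than $i,j$, then $n_k$ and $n_l$ are normals to the two faces containing the edge $ij$. They are orthogonal to $e_{ij}$ and satisfy $|n_k\cdot n_l|=\frac13$, so
$$(\hat\alpha\cdot n_k)^2+(\hat\alpha\cdot n_l)^2\ge\tfrac23-O(\rho).$$
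For one of the four classes we thus have $\sigma\hat\alpha\cdot n'\ge\frac1{\sqrt3}-O(\rho)\ge\frac12$. For that guard, (3.2) gives $|\alpha|\le8h+16\rho|\beta|$, and $16\rho\le\frac12$. ∎

The next lemma estimates the probability of being a guard. We use Archimedes' theorem: for a unit vector $m$ and $w$ uniform on the sphere, $w\cdot m$ is uniform on $[-1,1]$ and independent of the azimuth of $w$ around $m$.

**Lemma 3.4.** *Fix the tetrahedron, a rod $(x,u)$ of type $ij$, and $0<h\le h_0$. Let $w$ have law $\nu$, and let $L$ be large.*

1. *For every pivot $y\ne x$, the probability that $(y,w)$ is a guard of $(x,u)$ with gap at most $h$ is at most $Ch$.*
2. *For every class, there are at least $cN$ pivots $y\notin\{0,x\}$ for which $(y,w)$ is a guard of that class, with gap at most $h$, with probability at least $ch$.*

*Proof.* Write $(y-x)\times u=D\,m$, where $m$ is a unit vector and $D$ is the distance from $y$ to the line of $(x,u)$. The coefficient of $n$ in the expansion of $y-x$ in the basis $(u,w,n)$ is
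$$\frac{\det(y-x,u,w)}{|u\times w|}=\frac{D\;w\cdot m}{|u\times w|}.\tag{3.3}$$

If $(y,w)$ is a guard, then (3.1) gives $D\ge r|u\times w|\ge\rho/4$. A gap at most $h$ then forces $|w\cdot m|\le4h/\rho$, which proves (1).

For (2), fix the class $(k,\sigma)$. Take $q=x+s_0u$ with $s_0>0$ and $|q-a_j|\le\rho$. Let $w_*$ be the unit vector pointing from $q$ to $a_k$, and put $y_*=q-\rho w_*$. There are at least $cN$ pivots $y\notin\{0,x\}$ within distance $\rho^3$ of $y_*$. For such a pivot,
$$q-y=r_0w_y,\qquad |w_y|=1,\qquad r_0=\rho+O(\rho^3),\qquad w_y=w_*+O(\rho^2).$$
Moreover $w_y\cdot m=0$ and $D\le r_0\le1$.

Consider the directions $w$ such that $0<\sigma\,w\cdot m\le h/2$ and whose azimuth around $m$ is within $\rho^2$ of that of $w_y$. They form a set of measure $h\rho^2/4\pi$, on which $w=w_y+O(\rho^2)$. We check that each of them gives a guard.

We have $|y-a_j|\le3\rho$, and the half-line from $y$ in direction $w$ passes within $O(\rho^2)$ of $a_k$. So $(y,w)$ has type $jk$. Next, $y-x=s_0u-r_0w+O(\rho^3)$, so the coefficients $s$ and $r$ lie in the required intervals. Finally, (3.3) has sign $\sigma$ and absolute value at most $h$. ∎

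For $x\in F$, take the smallest gap among its guards of each class, and let $H_x$ be the largest of these four numbers. We set $H_x=\infty$ if some class has no guard. Condition on $u_0$, on a value of $u_x$ for which $x\in F$, and on the directions of $j$ further rods. By Lemma 3.4(2), for $h\le h_0$,
$$\mu(H_x>h\mid\cdot\,)\le4\exp\big(-ch(cN-j)\big)\le4e^{\,j-c'Nh}.\tag{3.4}$$
Let $\mathcal A$ be the event that $H_x\le h_0$ for all $x\in F$. A union bound gives $\mu(\mathcal A^c)\le Ce^{-cN}$.

**Claim 3.5.** *On $\mathcal A$, in any motion of the family $F$, all displacements remain smaller than $\delta$.*

*Proof.* Guards belong to $F$. If the largest displacement reaches $\delta$, then at the first such time Lemma 3.3 gives $\delta\le8h_0+\delta/2=3\delta/4$, which is impossible. ∎

Thus $F$ is locked, even if all the other rods are removed. We now improve $\delta$ to the correct scale.

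**Proposition 3.6.** *For large $L$, there is a function $A(\omega)$ with $\mu(A^p)\le C_pN^{-p}$ for all $p\ge1$, such that in any motion of $F$ starting from $\omega$ the displacement of the rod at the origin is at most $A(\omega)$.*

*Proof.* Set $A=2$ outside $\mathcal A$. On $\mathcal A$, draw an arrow from each $x\in F$ to a guard of smallest gap in each class. Let $T_m$ be the maximum of $H_y$ over the pivots $y$ that can be reached from $0$ along at most $m$ arrows. By Claim 3.5, Lemma 3.3 applies to every rod of $F$ at all times. Iterating it, we may take
$$A=8\sum_{m\ge0}2^{-m}T_m .$$

Let $h\le h_0$, and suppose that $T_m>h$. Take a shortest chain of arrows $0=x_0,x_1,\dots,x_j$ with $H_{x_j}>h$. Then $j\le m$, the pivots are distinct, and each $x_{i+1}$ is a guard of $x_i$ with gap at most $h$. There are at most $(CN)^j$ choices for these pivots. Condition on $u_0$ and reveal $u_{x_1},\dots,u_{x_j}$ in order. Lemma 3.4(1) and (3.4) give
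$$\mu(\mathcal A,\ T_m>h)\le\sum_{j=0}^m(CNh)^j\,4e^{\,j-cNh}.$$
For $h>h_0$ the left side vanishes. So, for all $t>0$,
$$\mu(\mathcal A,\ NT_m>t)\le4(m+1)(1+Ct)^me^{-ct}\le\big(C'(m+1)\big)^{m+1}e^{-ct/2}.$$
It follows that $\|\mathbf 1_{\mathcal A}NT_m\|_{L^p}\le C_p(m+1)^2$. Summing over $m$ and using $\mu(\mathcal A^c)\le Ce^{-cN}$ completes the proof. ∎

**Remark 3.7.** Proposition 3.6 does not refer to the Monte Carlo dynamics. Disjointness was only used to prevent $z\cdot n'$ from changing sign in Lemma 3.3. The bound therefore holds for any continuous dynamics in which rods may touch but not cross, such as the Newtonian and Brownian ones of [RLB, SS1].

*Proof of Theorem 2.2.* We return to the original units. Proposition 3.6 gives the moment bound and $\Delta(L)\le CL^{-6}$. In particular $\Delta(L)<2$ for large $L$, so $L_c<\infty$.

We next bound $\Delta$ from below. The rod at the origin can touch at most $CL^3$ others, and the directions in which it touches a given one lie on a great circle. Let $\theta=\varepsilon L^{-3}$, and let $E$ be the event that $u_0$ is at distance more than $\theta$ from all these circles. For a small constant $\varepsilon$ we have $\mu(E)\ge\frac12$.

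Let $w$ be uniform in the cap of radius $\theta$ around $u_0$. Then $\omega^{0,w}$ has law $\mu$, and $c_0(\omega,w)=1$ on $E$. The function $g=\Pi u_0$ therefore satisfies $g(\omega^{0,w})=g(\omega)$ almost surely on $E$, and
$$c\theta^2\le\mathbb E\big[\mathbf 1_E|w-u_0|^2\big]\le2\,\mathbb E|w-g(\omega^{0,w})|^2+2\,\mathbb E|u_0-g(\omega)|^2=2\Delta(L).$$

It remains to prove $L_c>\frac12$. Choose $L\in(\frac12,\frac1{\sqrt3})$ such that all nonzero $y\in\Lambda$ with $|y|\le2L$ have length $1$. If $z$ belongs to the rods at $0$ and at such a $y$, then $|z|\le L$ and $|z-y|\le L$. The cosine of the angle between $z$ and $y$ is then at least
$$\frac{|z|^2+1-L^2}{2|z|}\ge\frac1{2L},$$
so this angle is smaller than $30^\circ$. Distinct unit vectors of $\Lambda$ make angles of at least $60^\circ$. Hence the directions forbidden to $u_0$ lie in disjoint closed caps around these vectors.

The cap around $y$ contains at most two forbidden geodesic arcs, one caused by the rod at $y$ and one by the rod at $-y$. Two such arcs have a connected intersection, so their union contains no loop. The allowed directions thus form a connected open set of full measure.

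If $\mathcal D(f)=0$, then for almost every $\omega$ the function $w\mapsto f(\omega^{0,w})$ is almost everywhere constant on each small cap inside this set. By connectedness it is almost everywhere constant, and Observation 2.1(2) gives ergodicity. ∎

## 4. Upper bound on the relaxation time

From now on we consider the brush, and $c,C$ are absolute constants. The goal of this section is the following inequality.

**Proposition 4.1.** *There is a constant $Q_0$ with the following property. For $L\ge2$ and $Q\ge\max(L,Q_0)$, there is a set $G$ of pairs $(\omega,w)$ with $\mu\otimes\nu(G^c)\le C/Q$ such that, for all $f\in L^2(\mu)$,*
$$\iint_G[f(\omega^{0,w})-f(\omega)]^2\,d\nu\,d\mu\le\exp\big(CL^6(\log Q)^5\big)\,\mathcal D(f).$$

We describe a direction $u$ by its *slope* $v\in\mathbb R^2$, defined by $u=(v,1)/\sqrt{1+|v|^2}$. Arcs of great circles become segments. The measure $\nu$ has density $\frac1{2\pi}(1+|v|^2)^{-3/2}$. In particular $\nu(|v|>s)\le1/s$, and $v\cdot n$ is a standard Cauchy variable for every unit vector $n$.

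Two distinct pivots are *neighbors* if their distance is at most $2L$. Only neighbors can touch, and each pivot has at most $25L^2$ of them. Let $n_{xy}$ be a horizontal unit vector orthogonal to $y-x$. If the rods at $x$ and $y$ meet at height $h$, then $y-x=h(v_x-v_y)$. So they are disjoint as soon as
$$(v_x-v_y)\cdot n_{xy}\ne0\qquad\text{or}\qquad|v_x|,|v_y|<\tfrac1{2L}.\tag{4.1}$$

Multiplying all slopes by a common factor preserves the first condition. To use this in a finite region we must let the factor vary in space, which is dangerous for the following pairs.

**Definition 4.2.** Fix $\eta\le1/8$. A pair of neighbors $x,y$ is *fragile* if
$$|(v_x-v_y)\cdot n_{xy}|\le2\eta\max\big(|v_x\cdot n_{xy}|,|v_y\cdot n_{xy}|\big).$$

Given $a=v_x\cdot n_{xy}$, fragility confines $v_y\cdot n_{xy}$ to an interval of length at most $6\eta|a|$, at distance at least $3|a|/4$ from $0$. This has probability at most $C\eta$, uniformly in $a$. We fix $\eta=c/L^2$ with $c$ small. By successive conditioning, the probability that a self-avoiding path of $k$ fragile pairs starts at a given pivot is at most $e^{-k}$.

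Set
$$k=\lceil11\log Q\rceil,\qquad M=\lceil\eta^{-1}\log(4Q^{12})\rceil,\qquad\varepsilon=Q^{-26}.$$
Let $V$ be the set of pivots within distance $2L(Mk+1)$ of the origin, and let $V'$ be the set of those within distance $Q^5$. Then $|V|\le CL^6(\log Q)^4$. If $Q_0$ is large, $V'$ contains $V$ and all its neighbors.

**Definition 4.3.** A configuration is *good* if:

1. $|v_x|\le Q^{11}$ for all $x\in V'$;
2. $|(v_x-v_y)\cdot n_{xy}|\ge Q^{-13}$ for all neighbors $x,y\in V'$;
3. no self-avoiding path of $k$ fragile pairs starts in $V'$.

It is *clear* if $|v_x|\le Q^{11}$ on $V$, and every rod of $V$ is disjoint from all other rods even after each slope in $V$ is changed by at most $\varepsilon$.

The set $V'$ contains at most $CQ^{10}$ pivots and $CQ^{12}$ pairs of neighbors. So a configuration is good with probability at least $1-C/Q$. We let $G$ be the event that both $\omega$ and $\omega^{0,w}$ are good.

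**Lemma 4.4.** *If $(\omega,w)\in G$, then $\omega$ and $\omega^{0,w}$ are joined by a continuous path of clear configurations along which only the rods of $V$ move.*

*Proof.* Let $B$ consist of the origin and its neighbors. Let $d(x)$ be the smallest number of non-fragile pairs in a path of neighbors from $B$ to $x$, and put
$$\ell_x=\eta\,(M-d(x))_+ .$$
These numbers do not depend on $u_0$, and $\ell_x=\eta M$ on $B$. For neighbors we have $|\ell_x-\ell_y|\le\eta$, with $\ell_x=\ell_y$ if the pair is fragile.

Furthermore, $\ell_x=0$ outside $V$. Indeed, a self-avoiding path from $B$ with $Mk$ steps, fewer than $M$ of which are non-fragile, contains $k$ consecutive fragile steps. This is excluded by (3).

Now move the slopes according to $v_x(t)=e^{-t\ell_x}v_x$, for $t\in[0,1]$. Take neighbors $x,y$, at least one of them in $V$, and write $a=v_x\cdot n_{xy}$ and $a'=v_y\cdot n_{xy}$. If $\ell_x=\ell_y$, the difference $a-a'$ is simply multiplied by $e^{-t\ell_x}$. Otherwise the pair is not fragile, and, assuming $\ell_x<\ell_y$,
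$$|e^{-t\ell_x}a-e^{-t\ell_y}a'|\ge e^{-t\ell_x}\big(|a-a'|-\eta|a'|\big)\ge\tfrac12e^{-\eta M}|a-a'| .$$
In both cases the difference stays larger than $cQ^{-25}>2\varepsilon$ in absolute value. By (4.1), the configurations along the path are clear.

Apply this to $\omega$ and to $\omega^{0,w}$. The two final configurations differ only at the origin, and all their slopes in $B$ are at most $e^{-\eta M}Q^{11}\le1/(4L)$. We join them by moving $v_0$ along a segment. The pairs containing the origin satisfy the second condition of (4.1) with a margin larger than $\varepsilon$, and the other pairs do not change. ∎

*Proof of Proposition 4.1.* Fix the configuration outside $V$, and let $n=|V|$. Write $\mu_V$ for the product measure on $V$, and $\mathcal D_V(f)$ for the part of the Dirichlet form coming from the rods of $V$, conditioned on the outside.

Tile $\mathbb R^2$ by half-open squares of side $\varepsilon/4$. A *cell* is a product of $n$ such squares that contains a clear configuration. Each of its squares has $\nu$-measure at least $p=Q^{-86}$. So each cell has measure at least $p^n$, and there are at most $p^{-n}$ cells. Two cells are *adjacent* if their closures meet. Let $m_K$ denote the mean of $f$ on a set $K$.

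Given a cell $K$, replace each of its squares by the surrounding $3\times3$ block, and call the product $P$. This set contains the cells adjacent to $K$. Since $K$ contains a clear configuration and the blocks are convex, every move of a single rod within $P$ is allowed. The Efron-Stein inequality on $P$ yields
$$\int_P(f-m_P)^2\,d\mu_V\le p^{-1}\mathcal D_V(f).$$
Consequently, for adjacent cells $K$ and $K'$,
$$\int_K(f-m_K)^2\,d\mu_V\le p^{-1}\mathcal D_V(f),\qquad(m_K-m_{K'})^2\le4p^{-n-1}\mathcal D_V(f).\tag{4.2}$$

Let $(\omega,w)\in G$. By Lemma 4.4, the cells $K\ni\omega$ and $K'\ni\omega^{0,w}$ are joined by a chain of adjacent cells. We may take the chain self-avoiding, hence of length at most $p^{-n}$. Thus $(m_K-m_{K'})^2\le4p^{-3n-1}\mathcal D_V(f)$. Write
$$f(\omega)-f(\omega^{0,w})=[f(\omega)-m_K]+[m_K-m_{K'}]+[m_{K'}-f(\omega^{0,w})].$$
Both $\omega$ and $\omega^{0,w}$ have law $\mu_V$ on $V$. So the squares of the first and last terms have integral at most $p^{-n-1}\mathcal D_V(f)$, by summing (4.2) over all cells. Averaging over the outside configuration bounds the left side of the proposition by $Cp^{-3n-1}\mathcal D(f)$. Since $n\le CL^6(\log Q)^4$, this is the claimed estimate. ∎

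*Proof of ergodicity and of the upper bound in Theorem 2.3.* If $\mathcal D(f)=0$, letting $Q\to\infty$ in Proposition 4.1 shows that $f(\omega^{0,w})=f(\omega)$ almost everywhere. By Observation 2.1, the brush is ergodic for $L\ge2$, and hence for all $L$.

Now take $f=P_t\varphi$. Then $|f|\le1$, and $\mathcal D(f)\le1/t$ by the spectral theorem. Since $\varphi$ is centered and depends only on $u_0$,
$$\mu(\varphi f)=\frac12\iint[\varphi(\omega)-\varphi(\omega^{0,w})]\,[f(\omega)-f(\omega^{0,w})]\,d\nu\,d\mu .$$
Splitting the integral into $G$ and $G^c$, and using the Cauchy-Schwarz inequality on $G$, we obtain
$$\Phi(t)\le3t^{-1/2}\exp\big(CL^6(\log Q)^5\big)+C/Q .$$
Taking $Q$ to be a large constant times $L$ gives the upper bound on $\tau(L)$. ∎

## 5. Lower bound on the relaxation time

We will show that a rod cannot be the first in its neighborhood to turn by a fixed angle, unless the directions around it have an atypical empirical distribution. In this section $\delta=1/20$, and $\gamma$ is a sufficiently small absolute constant. The constants in $O(\cdot)$ do not depend on $\gamma$, and $L$ is large.

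For a horizontal unit vector $d$, let $\theta_d(u)\in(0,\pi)$ be the argument of the planar vector $(u\cdot(e_3\times d),\,u\cdot e_3)$. This is the inclination of the plane spanned by $d$ and $u$. Under $\nu$, the variables $\theta_d(u)$ and $u\cdot d$ are independent and uniform on $(0,\pi)$ and $(-1,1)$.

We say that $u$ is *transverse* to $d$ if $1-(u\cdot d)^2\ge\gamma^2$, that is, if this planar vector has length at least $\gamma$. In that case, for horizontal unit vectors $e$,
$$|e-d|=O(\gamma^3)\quad\Longrightarrow\quad|\theta_e(u)-\theta_d(u)|=O(\gamma^2).\tag{5.1}$$

**Observation 5.1.** *Let $0<|z-y|\le L/3$ and $e=(z-y)/|z-y|$. In a motion along which $u_y\cdot e-u_z\cdot e\ge\frac12$, the sign of $\theta_e(u_y)-\theta_e(u_z)$ is constant.*

*Proof.* If the two angles were equal, both rods would lie in one half-plane bounded by the line $yz$. Their half-lines would meet at the apex of a triangle with base $yz$ and apex angle at least $\frac12$. The other two sides of this triangle are at most $|z-y|/\sin\frac12<L$, so the rods would intersect. ∎

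**Definition 5.2.** For a pivot $z$, the *disc* $D(z)$ is the set of pivots within distance $\gamma^3L$ of $z$. It is *typical* if, for every horizontal unit vector $d$ and every rectangle $I\times J\subset(0,\pi)\times(-1,1)$, the fraction of $y\in D(z)$ with $(\theta_d(u_y),u_y\cdot d)\in I\times J$ is within $\gamma^2$ of $|I||J|/2\pi$.

These sets of directions are intersections of $S$ with four half-spaces, so they form a class of finite Vapnik-Chervonenkis dimension. For such a class and $n$ independent samples, some frequency deviates from its mean by more than $\epsilon$ with probability at most $Cn^Ce^{-\epsilon^2n/8}$ [VC]. Therefore
$$\mu\big(D(z)\text{ is not typical}\big)\le Ce^{-c_1L^2}\tag{5.2}$$
for some $c_1>0$.

**Lemma 5.3.** *Consider a motion of the rods within distance $L$ of $x$ in which no displacement exceeds $\delta$. Assume that the discs $D(z)$ with $|z-x|\le L/2$ are typical at the start. Assume also that $D(x)$ is typical at the end, possibly after changing the direction of the rod at $x$. Then the final displacement of that rod is smaller than $\delta$.*

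*Proof.* We use primes for final directions. Suppose that $|u'_x-u_x|=\delta$. The plane through the origin orthogonal to $u_x'-u_x$ separates these two directions, so it is not horizontal. Let $d$ be a horizontal unit vector in this plane, and write $\theta_y=\theta_d(u_y)$ and $\theta'_y=\theta_d(u_y')$.

Both $u_x$ and $u'_x$ are at distance $\delta/2$ from the plane, on opposite sides. Hence both are transverse to $d$, and $|\theta'_x-\theta_x|\ge\delta$. Replacing $d$ by $-d$ if necessary, we assume
$$\theta'_x\ge\theta_x+\delta .$$

Let $z^\pm$ be pivots nearest to $x\pm Ld/10$. A *front connector* is a rod in $D(z^+)$ with initially $u\cdot d\in[-0.8,-0.7]$. A *back connector* is a rod in $D(z^-)$ with initially $u\cdot d\in[0.7,0.8]$. Connectors remain transverse to $d$. We call the following pairs *linked*:

- a front connector and a rod of $D(x)$ with initially $u\cdot d\ge0$;
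- a back connector and a rod of $D(x)$ with initially $u\cdot d<0$;
- a front connector and a back connector.

Every linked pair, suitably ordered, satisfies the hypothesis of Observation 5.1 with $e=d+O(\gamma^3)$, because $0.7-2\delta>\frac12$. Together with (5.1), this shows the following. If $y$ and $z$ are linked, and both are transverse to $d$ at the start and at the end, then
$$\theta_z\ge\theta_y+\gamma\quad\Longrightarrow\quad\theta'_z\ge\theta'_y-\gamma .\tag{5.3}$$

Since $\theta_x\le\pi-\delta$, typicality provides a connector $q_1$ linked to $x$ with $\theta_{q_1}-\theta_x\in[\gamma,2\gamma]$. It also provides a connector $q_2$ of the other kind with $\theta_{q_2}-\theta_x\in[3\gamma,4\gamma]$. By (5.3), both $\theta'_{q_1}$ and $\theta'_{q_2}$ are at least $\theta'_x-2\gamma$.

Every $y\in D(x)$ is linked to $q_1$ or to $q_2$. If $y$ is transverse at both times and $\theta_y\ge\theta_x+5\gamma$, then (5.3) gives
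$$\theta'_y\ge\theta'_x-3\gamma\ge\theta_x+\delta-3\gamma .$$
By typicality at the two times, such rods make up a fraction at least $1-\theta_x/\pi-O(\gamma)$ of $D(x)$. By typicality at the end, the last inequality holds for a fraction at most $1-(\theta_x+\delta)/\pi+O(\gamma)$. For small $\gamma$ this is a contradiction. ∎

*Proof of the lower bound in Theorem 2.3.* Let $t_x$ be the first time at which the displacement of the rod at $x$ is at least $\delta$. If it is finite, the clock of $x$ rings at that time.

Suppose that $t_x<\infty$ and that no pivot $y$ within distance $L$ of $x$ has $t_y<t_x$. Replace the jumps up to time $t_x$ by arcs, and stop the last one when the displacement equals $\delta$. Caps of radius $\delta$ are geodesically convex, so no displacement exceeds $\delta$ in this motion. By Lemma 5.3, some disc centered within distance $L$ of $x$ is not typical, either at time $0$ or just before $t_x$.

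Let $T=e^{c_1L^2/4}$ and $k=\lceil C_1L^2T\rceil$, with $C_1$ a large constant. If $t_0\le T$, we repeatedly pass from a pivot $x$ to a pivot $y$ within distance $L$ such that $t_y<t_x$. One of two events then occurs.

1. We can make $k$ steps. There is then a self-avoiding path of $k$ steps from the origin, each of length at most $L$, whose clocks ring at decreasing times in $[0,T]$. This has probability at most $(CL^2T)^k/k!\le2^{-k}$.
2. Some disc centered within distance $(k+1)L$ of the origin is not typical at some time in $[0,T]$.

A disc changes only when one of its clocks rings, and a single update preserves $\mu$. By stationarity and (5.2), a given disc is atypical at some time in $[0,T]$ with probability at most $C(1+L^2T)e^{-c_1L^2}$. Hence
$$\mathbb P(t_0\le T)\le2^{-k}+CL^8T^3e^{-c_1L^2},$$
which tends to $0$ as $L\to\infty$. It follows that, for large $L$,
$$\Phi(T)=1-\tfrac32\,\mathbb E\big[(\varphi(\omega(T))-\varphi(\omega(0)))^2\big]\ge1-\tfrac32\big(\delta^2+4\,\mathbb P(t_0\le T)\big)>\tfrac12 .$$
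Thus $\tau(L)\ge T$. ∎

## 6. Further questions

Theorem 2.2 does not locate $L_c$. Our locked families are finite, and it would be interesting to know whether finite families already account for the loss of ergodicity at $L_c$. They could be very rare there, in which case $L_c$ may lie well below the thresholds seen in simulations. The theory of [SS2] predicts a continuous transition, which would mean that $\Delta(L)\to2$ as $L\downarrow L_c$.

For the brush, Theorem 2.3 shows that $\log\log\tau(L)$ is of order $\log L$, but the exponents $2$ and $6$ do not match. The exponent $6$ arises because the stretching factor can only change by a relative amount $L^{-2}$ over a distance $L$, so that the rearranged region has radius about $L^3$. We do not know whether a cheaper mechanism exists, nor whether the brush has a positive spectral gap.
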